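\documentclass[floatfix,onecolumn,nofootinbib,11pt]{revtex4}

\usepackage{palatino}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Degrees of Persistence of Identical Quantum Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has recently been proposed that identical quantum particles are potential parts of a whole, which become actual when isolated, and that their special behaviour stems from our inability to reidentify them. The proposal rests on an idealized sufficient condition. It leaves open how much behaviour follows from how much loss of identity, and whether the converse holds.

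Here we turn this connection into a theorem. We compare the least probability~$\eps$ of misidentifying $N$ particles with the squared Hellinger distance~$h$ between the predictions of the symmetrization rule and those of a model of persistent individuals. For non-interacting bosons or fermions in arbitrary orthonormal states, $\eps/13\le h\le 1.1\,\eps$ whenever $\eps$ is below a constant times $(\log 2N)^{-3}$. A small $h$ for every subset of the particles implies the same bounds. Both facts follow from a pair law, which also gives the exact profile of the passage from actual to potential parts in a dilute lattice gas. For interacting particles the connection breaks down in both directions: the best general bound is $h\le N!\,\eps$, up to a constant, and $h$ can vanish while reidentification almost surely fails.
\end{abstract}

\maketitle

\section{Introduction}

A physicist who follows a particle through an apparatus treats it as an individual that persists from one detection to the next. For particles of the same kind, quantum theory permits this only some of the time. Schr\"odinger therefore allowed such particles no more than a restricted identity~\cite{Schroedinger1950}. Later authors have described how individuals emerge when wave packets separate~\cite{DieksLubberdink2011}, and have proposed weakened notions of identity over time~\cite{Bigaj2022}.

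Goyal has recently given these ideas a systematic form~\cite{Goyal2026,Goyal2026b}, building on a reconstruction of the symmetrization rule~\cite{Goyal2015,Goyal2019}. Detection events, or \emph{flashes}, are primary. A \emph{persistence model} attributes them to enduring particles, and assigns an amplitude to each way of linking earlier flashes to later ones. The amplitude of the observed process is a signed sum of these. Under the \emph{isolation condition}, only one linking has non-zero amplitude, the persistence model is adequate, and the particles count as actual parts of the system. Where that model fails, they are potential parts. Goyal traces the failure to a loss of reidentifiability, and adds that identity over time is lost by degrees.

This account leaves three matters unsettled.
\begin{enumerate}
\item \emph{No degree is defined.} Ref.~\cite{Goyal2026} observes that the two amplitudes of a two-particle process could be used to quantify identity. It gives no measure, and no relation to the size of any observable effect.
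\item \emph{Isolation is only a sufficient condition.} To identify actual existence with reidentifiability, one must also exclude particles that behave like persistent individuals although they cannot be reidentified.
\item \emph{Isolation is seldom exact.} With $N$ particles there are $N!$ linkings, and their amplitudes add coherently. Linkings of negligible total probability need not have a negligible effect.
\end{enumerate}

Parts of this problem have been studied in other settings. Duality relations~\cite{Englert1996} have been extended to many particles by Dittel \emph{et al.}~\cite{Dittel2021}, and Tichy and Shchesnovich have bounded the effects of partial distinguishability~\cite{Tichy2015,Shchesnovich2015,Shchesnovich2026}. There, the particles are told apart by an unobserved internal state. Our particles have no such marker, and only the flashes are available. The closest result is that of Deshpande \emph{et al.}~\cite{Deshpande2018}, who sum the moduli of the interference terms to prove that well-separated lattice bosons behave as distinguishable particles at short times (see also~\cite{Mochizuki2023}). That bound is one-sided and does not involve reidentification. Lower bounds are known for the strongly mixing networks of boson sampling~\cite{Shchesnovich2021}. Finally, statisticians study the recovery of a hidden permutation through cycle expansions and Bhattacharyya overlaps~\cite{Ding2021,Kunisky2021}, tools which we also use. We know of no earlier two-sided comparison between reidentification and exchange effects for arbitrary one-particle states.

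We obtain such a comparison in three steps. First, we define operational measures of the two quantities, and prove that for two free particles they agree up to constant factors. Second, we prove a \emph{pair law}, which expresses both measures for $N$ free particles in terms of their two-particle values, and deduce that the agreement holds with constants independent of~$N$. Third, we determine how far the agreement survives interactions.

The measures are introduced in Sec.~\ref{sec:measures}, and the three steps occupy Secs.~\ref{sec:two}--\ref{sec:interactions}. Section~\ref{sec:parts} returns to the doctrine of potential parts, and Sec.~\ref{sec:conclusion} lists open questions. The two longer proofs are in the appendices.

\section{Reidentification and exchange: two operational measures}
\label{sec:measures}

\subsection{Two predictions for the same flashes}

Let each of $N\ge2$ sources emit one particle, the $N$ emitted states being orthonormal. At a later time, $N$ flashes are registered at points of a $\sigma$-finite measure space~$X$. This may be physical space or a set of lattice sites, and may include a measured spin value. The flashes are numbered in a uniformly random order, giving $x=(x_1,\dots,x_N)$.

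In the persistence model, the particle from source~$i$ occupies slot~$i$ of a wavefunction~$\psi$, whose unitary evolution commutes with permutations of the slots. The amplitude for each source~$i$ to have produced flash~$\pi(i)$ is
\begin{equation}
\alpha_\pi(x)=\psi(x_{\pi(1)},\dots,x_{\pi(N)}).
\end{equation}
The functions $\alpha_\pi$ are orthonormal initially, and so remain orthonormal. The persistence model and the symmetrization rule predict, respectively, the probability densities
\begin{equation}
P=\frac1{N!}\sum_\pi|\alpha_\pi|^2,
\qquad
Q=\frac1{N!}\Big|\sum_\pi\chi(\pi)\,\alpha_\pi\Big|^2,
\end{equation}
where $\chi=1$ for bosons and $\chi=\sgn$ for fermions. All our bounds hold for either choice.

\subsection{The measures}

An observer who accepts the persistence model, and must say which source produced which flash, does best by choosing the $\pi$ with the largest~$|\alpha_\pi|$. The probability of a mistake is the \emph{reidentification error},
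\begin{equation}
\eps=1-\frac1{N!}\int\max_\pi|\alpha_\pi|^2 .
\end{equation}
Two flashes at the same site count as ambiguous. Isolation is the case $\eps=0$.

We measure the empirical failure of the persistence model by the squared Hellinger distance, which we call the \emph{exchange deviation},
\begin{equation}
h=\frac12\int\big(\sqrt Q-\sqrt P\big)^2=1-\int\sqrt{PQ}.
\end{equation}
The total variation distance lies between $h$ and $\sqrt{2h}$. The quantity $1-h$ is multiplicative over independent runs, so of order $1/h$ runs are necessary and sufficient to tell $Q$ from~$P$.

If only the sources in a set $S$ are switched on, we write $\eps_S$ and $h_S$. We put $h^*=\max_S h_S$, so that $h^*$ is small when the persistence model is adequate for every subset of the particles.

\subsection{Free particles and the converse of isolation}

We call the particles \emph{free} if they do not interact with one another. External fields are arbitrary. Then $\psi=\prod_i\phi_i(x_i)$ with orthonormal~$\phi_i$. Define the \emph{overlap matrix} by
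\begin{equation}
B_{ij}=\int|\phi_i\phi_j|\quad(i\ne j),\qquad B_{ii}=0,
\end{equation}
and write $p_i=|\phi_i|^2$ and $w_{ij}=\phi_i\overline{\phi_j}$.

For free particles, $\eps_S\le\eps$. Indeed, an observer of the particles in $S$ can simulate the flashes of the others, shuffle all $N$ flashes, and apply the best rule for the full system.

\begin{proposition}\label{prop:exact}
For free particles, $B_{ij}^2\le N^2\sqrt{8h}$. In particular, the conditions $h=0$, $\eps=0$ and $B=0$ are equivalent.
\end{proposition}

\begin{proof}
By orthonormality, integrating $Q-P$ over all but two flashes gives the familiar two-point exchange term
\[
\pm\frac1{N(N-1)}\sum_{k\ne l}w_{kl}(x)\,\overline{w_{kl}(y)} .
\]
Integrate this against $g(x)\overline{g(y)}$, where $|g|=1$ and $g\,w_{ij}=|w_{ij}|$. Every summand becomes non-negative, and one of them is $B_{ij}^2$. Hence $B_{ij}^2/N^2\le\int|Q-P|\le\sqrt{8h}$. So $h=0$ implies $B=0$. If $B=0$, then almost everywhere at most one $\alpha_\pi$ is non-zero. This is the same as $\eps=0$, and it implies $h=0$.
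\end{proof}

\section{Two free particles}
\label{sec:two}

Write $\eps_{ij}$ and $h_{ij}$ for the two measures when only sources $i$ and $j$ are on.

\begin{proposition}\label{prop:two}
For two free particles with $B_{ij}>0$,
\begin{equation}\label{eq:two}
\frac{\eps_{ij}}{12}\le h_{ij}\le\eps_{ij},
\qquad
\frac{B_{ij}^2}{66\log(4/B_{ij})}\le\eps_{ij}\le\frac{B_{ij}^2}{2}.
\end{equation}
The inequality $h\le\eps$ also holds for two particles with any interaction.
\end{proposition}

\begin{proof}
Let $a(x,y)$ and $b(x,y)$ be the direct and exchanged amplitudes, and let $s=|a|^2+|b|^2$. Then
\begin{equation}\label{eq:twoformulas}
\eps_{ij}=\frac12\int\min(|a|^2,|b|^2),
\qquad
h_{ij}=\frac14\int\big(|a\pm b|-\sqrt s\big)^2 .
\end{equation}
If $|b|\le|a|$, then $|a|\le\sqrt s\le|a|+(\sqrt2-1)|b|$, while $|a\pm b|$ is within $|b|$ of~$|a|$. Therefore $\big||a\pm b|-\sqrt s\big|\le\sqrt2\,|b|$. The case $|a|\le|b|$ is symmetric, so $h_{ij}\le\eps_{ij}$ for any interaction.

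For the reverse inequality, use $|a\pm b|+\sqrt s\le(1+\sqrt2)\sqrt s$ and $2(\re a\bar b)^2=|ab|^2+\re\,(a\bar b)^2$ to get
\[
h_{ij}\ge\frac1{2(1+\sqrt2)^2}\left[\int\frac{|ab|^2}{s}+\re\int\frac{(a\bar b)^2}{s}\right].
\]
The first integral is at least $\eps_{ij}$, and $2(1+\sqrt2)^2<12$. It remains to show that the second integral is non-negative. For free particles, $a\bar b=w_{ij}(x)\overline{w_{ij}(y)}$. On the set where $w_{ij}\neq0$, put $\lambda=p_j/p_i$, so that $s=p_i(x)p_i(y)[\lambda(x)+\lambda(y)]$. Then
\begin{equation}\label{eq:positive}
\int\frac{(a\bar b)^2}{s}
=\int_0^\infty\left|\int\frac{w_{ij}^2}{p_i}\,e^{-t\lambda}\right|^2dt\;\ge\;0 .
\end{equation}
The order of integration can be changed because $|ab|^2/s\le s$.

For the second pair of inequalities, let $\nu$ be the distribution of $v=\log|\phi_j/\phi_i|$ under the measure with density $|\phi_i\phi_j|$. Its total mass is $B_{ij}$, and
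\begin{equation}\label{eq:nu}
\eps_{ij}=\frac12\iint e^{-|v-v'|}\,d\nu(v)\,d\nu(v')\le\frac{B_{ij}^2}{2}.
\end{equation}
Normalization gives $\int e^{\pm v}d\nu\le1$. With $\ell=\log(4/B_{ij})>1$, Markov's inequality then gives $\nu([-\ell,\ell])\ge B_{ij}/2$. Cover $[-\ell,\ell]$ by at most $3\ell$ disjoint unit intervals, and keep only those $v,v'$ that share an interval. By Cauchy--Schwarz, $\eps_{ij}\ge(2e)^{-1}(B_{ij}/2)^2/(3\ell)$, and $24e<66$.
\end{proof}

\begin{remark}
At a particular pair of flash locations, $a$ and $b$ may have equal moduli and be a quarter-cycle out of phase. Reidentification then fails with no interference. Equation~\eqref{eq:positive} shows that free particles cannot arrange this everywhere.
\end{remark}

\section{Many free particles}
\label{sec:many}

\subsection{The pair law}

Define
\begin{equation}
\eta=\sum_{i<j}\eps_{ij},\qquad
\zeta=\sum_{i<j}h_{ij},\qquad
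\beta=\sum_{i<j}B_{ij}^2,\qquad
\tau=\tr|B|^3,
\end{equation}
where $\tr|B|^3$ is the sum of the cubed moduli of the eigenvalues of~$B$. Thus $\tau\le2\beta\|B\|\le(2\beta)^{3/2}$. The parameter $\beta$ controls encounters between two particles, and $\tau$ controls encounters among three or more.

\begin{theorem}[Pair law]\label{thm:pair}
There is a universal constant $C$ such that, for every $N$ and every orthonormal family $\phi_1,\dots,\phi_N$,
\begin{equation}
\big|(1-\eps)-e^{-\eta}\big|\le C\tau e^{C\beta},
\qquad
\big|(1-h)-e^{-\zeta}\big|\le C\tau e^{C\beta}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:pair}. No geometry, locality or randomness is assumed.

By Proposition~\ref{prop:two}, $\eta/12\le\zeta\le\eta$. Hence, along any sequence of systems with $\tau e^{C\beta}\to0$,
\begin{equation}\label{eq:window}
(1-\eps)-o(1)\;\le\;1-h\;\le\;(1-\eps)^{1/12}+o(1).
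\end{equation}
This holds whether or not $\eps$ is small.

\subsection{Equivalence of the two measures}

The error term in the pair law refers to the overlaps. The next theorem needs only the operational quantities. Put $L=\log2N$.

\begin{theorem}[Equivalence]\label{thm:equiv}
There are universal constants $c,C>0$ with the following property. For $N$ free particles, any one of the conditions
\[
\eps\le c/L^3,\qquad h^*\le c/L^3,\qquad h\le c/N^9
\]
implies
\begin{equation}\label{eq:equiv}
\frac{\eps}{13}\le h\le1.1\,\eps .
\end{equation}
Without any smallness condition, $h^*\le CL^3\eps$ and $\eps\le CL^3h^*$.
\end{theorem}

\begin{proof}
If $\beta=0$, all the quantities vanish, so let $\beta>0$.

\emph{Step 1: small $\eta$ suffices.} Pairs with $B_{ij}^2<\beta/N^2$ contribute less than $\beta/2$ to~$\beta$. Applying~\eqref{eq:two} to the remaining pairs gives $\beta\le132\,\eta\log(4N/\sqrt\beta)$. Since $\beta\ge2\eta$, for $\eta\le1$ we obtain
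\[
\beta\le C\eta\,[L+\log(1/\eta)],
\qquad
\frac\tau\eta\le C\big(\eta\,[L+\log(1/\eta)]^3\big)^{1/2}.
\]
Both right-hand sides tend to zero as $\eta L^3\to0$, uniformly in~$N$. Theorem~\ref{thm:pair} and the bounds $\eta/12\le\zeta\le\eta$ therefore give a universal $c_1>0$ such that, with $\eta_0=c_1/L^3$,
\begin{equation}\label{eq:relative}
\eta\le3\eta_0\quad\Longrightarrow\quad
|\eps-\eta|\le\frac{\eta}{50},\qquad|h-\zeta|\le\frac{\zeta}{50}.
\end{equation}
These inequalities imply~\eqref{eq:equiv}. The same argument, with the same $\eta_0$, applies to each subset $S$ and its pair sum~$\eta_S$.

\emph{Step 2: each condition makes $\eta$ small.} Suppose $\eta>\eta_0$, and choose a minimal set $S$ with $\eta_S>\eta_0$. If $|S|=2$, then $\eps_S>\eta_0$ and $h_S>\eta_0/12$. If $|S|=m\ge3$, then minimality gives
\[
(m-2)\,\eta_S=\sum_{k\in S}\eta_{S\setminus k}\le m\,\eta_0 .
\]
So $\eta_S\le3\eta_0$, and~\eqref{eq:relative} shows that both $\eps_S$ and $h_S$ exceed $\eta_0/13$. In either case, $\eps$ and $h^*$ exceed $\eta_0/13$. For $c\le c_1/13$, each of the first two conditions therefore forces $\eta\le\eta_0$. Under the third, Proposition~\ref{prop:exact} gives $\eta\le\beta/2\le N^4\sqrt h\le\sqrt{c/N}$, which is at most $\eta_0$ if $c$ is small enough.

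\emph{Step 3: the unconditional bounds.} If $\eps\le c/L^3$, then~\eqref{eq:equiv} applies to every subset, so $h_S\le1.1\,\eps_S\le1.1\,\eps$. Otherwise $h^*\le1\le L^3\eps/c$. Likewise, either $h^*\le c/L^3$ and $\eps\le13h^*$, or else $\eps\le1\le L^3h^*/c$.
\end{proof}

In the range of~\eqref{eq:equiv}, the number of runs needed to refute the persistence model is, up to a constant factor, the expected number of runs until the best observer first makes a mistake.

\subsection{Example: a dilute lattice gas}
\label{sec:lattice}

Release particles from the sites $2,4,\dots,2N$ of an infinite chain with nearest-neighbour hopping. In suitable time units, $|\phi_j(x)|=|J_{x-2j}(t)|$, where $J_k$ is a Bessel function. Let $N\to\infty$ and $t\to0$ with
\begin{equation}
\tfrac{3}{64}Nt^4\to\theta\in[0,\infty).
\end{equation}
Since $|J_k(t)|\le(t/2)^{|k|}/|k|!$, each row of $B$ has sum $O(t^2)$, of which non-neighbouring sources contribute $O(t^4)$. Thus $\beta=O(1)$ and $\tau=O(t^2)$, and only neighbouring pairs contribute to the limits of $\eta$ and~$\zeta$.

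For such a pair, $|w_{ij}|\sim t^2/4$ at the midpoint and $|w_{ij}|\sim t^2/8$ at each source, and the other sites carry total weight $O(t^4)$. At any two of these three sites, $e^{-|v-v'|}=O(t^2)$. By~\eqref{eq:nu}, flashes at distinct sites contribute only $O(t^6)$ to $\eps_{ij}$. The pointwise bound in the proof of Proposition~\ref{prop:two} shows the same for~$h_{ij}$. For flashes at the same site, $a=b$, and~\eqref{eq:twoformulas} gives
\[
\eps_{ij}\sim\frac12\sum_x|w_{ij}(x)|^2\sim\frac{3t^4}{64},
\qquad
\frac{h_{ij}}{\eps_{ij}}\to
\begin{cases}1&\text{(fermions)},\\ 3-2\sqrt2&\text{(bosons)}.\end{cases}
\]
The pair law now yields the exact limits
\begin{equation}\label{eq:profile}
1-\eps\to e^{-\theta},
\qquad
1-h\to
\begin{cases}e^{-\theta}&\text{(fermions)},\\ e^{-(3-2\sqrt2)\theta}&\text{(bosons)}.\end{cases}
\end{equation}
Summing the moduli of the interference terms, as in~\cite{Deshpande2018}, would show that the persistence model holds for $t\ll N^{-1/4}$. Equation~\eqref{eq:profile} shows that it does fail on that scale, and by how much. The fermionic pair also shows that the factor $1.1$ in~\eqref{eq:equiv} cannot be lowered below~$1$.

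\section{Interacting particles}
\label{sec:interactions}

Both directions of Theorem~\ref{thm:equiv} depend on the absence of interactions.

\begin{theorem}\label{thm:interact}
Let $N\ge2$, and fix either statistics.
\begin{enumerate}
\item[(a)] For every permutation-invariant evolution, $h\le N!\,\eps$.
\item[(b)] For every $\delta>0$, there is a permutation-invariant Hamiltonian with only one- and two-body terms for which $\eps<2/N!$ and $h>1-(N!)^{-1/2}-\delta$.
\item[(c)] There is a permutation-invariant two-body Hamiltonian for which $h^*=0$ and $\eps=1-2^{-\lfloor N/2\rfloor}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $n=N!$. At a given $x$, let $A$ be the largest $|\alpha_\pi|$, and let $r^2$ be the sum of the other $|\alpha_\pi|^2$, so that $\eps=n^{-1}\int r^2$. By Cauchy--Schwarz, $\sqrt{nQ}$ is within $\sqrt{n-1}\,r$ of~$A$. Also $\sqrt{nP}$ is within $r$ of~$A$. Hence $h\le\frac12(\sqrt{n-1}+1)^2\eps\le n\eps$.

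(b) See Appendix~\ref{app:amplify}.

(c) Place the sources at sites $1,\dots,N$. Let $\Sigma_{ab}$ exchange slots $a$ and~$b$. Let $\Pi^{k}_{ab}$ project onto the states in which particles $a$ and $b$ occupy sites $2k-1$ and $2k$, in either order. Evolve for time $\pi/4$ under
\[
H=\sum_{a<b}\sum_k\Sigma_{ab}\Pi^k_{ab}.
\]
Each occupied pair of sites undergoes the square-root-of-swap gate~\cite{Loss1998}, whose direct and exchanged amplitudes are $1/\sqrt2$ and $-i/\sqrt2$. Whichever sources are on, both $P$ and $Q$ place the flashes at those sources with certainty, so $h^*=0$. With all sources on, $2^{\lfloor N/2\rfloor}$ linkings are equally probable.
\end{proof}

Part (b) shows that the factor $N!$ in part (a) is optimal up to a constant. Table~\ref{tbl:summary} collects the results.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lll}
System & Does small $\eps$ give small $h$? & Is there a converse?\\ \hline
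Two free particles & $h\le\eps$ & $\eps\le12h$\\
$N$ free, $\min(\eps,h^*)\le c/L^3$ & $h\le1.1\,\eps$ & $\eps\le13h$\\
$N$ free, in general & $h^*\le CL^3\eps$ & $\eps\le CL^3h^*$\\
$N$ interacting & $h\le N!\,\eps$ (optimal order) & No\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tbl:summary}\emph{Reidentification error and exchange deviation.} Here $L=\log 2N$.}
\end{table}

\section{Consequences for the doctrine of potential parts}
\label{sec:parts}

The results above do not depend on any metaphysics. We now consider what they add if one accepts that of~\cite{Goyal2026}.

\subsection{Degrees of actual existence}

That account appeals to two marks of an actual part: it can be reidentified, and a model in which it persists makes the right predictions. These marks supply two candidate degrees of actuality, $1-\eps$ and $1-h$. For free particles, Proposition~\ref{prop:exact} shows that they reach their maximum together, Theorem~\ref{thm:equiv} that they leave it at comparable rates, and Eq.~\eqref{eq:window} that in dilute systems they also decline together. Restricted identity over time thus acquires a magnitude with an observable counterpart.

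For two particles, one direction survives any interaction. An observed deviation~$h$ from the persistence model shows that, within that model, every rule for saying which particle is which errs with probability at least~$h$.

\subsection{The boundary between actual and potential parts}

Actual parts need not occupy separate regions. In the lattice gas, take $N^{-1/2}\ll t\ll N^{-1/4}$, and try to assign disjoint regions to the particles. Each midpoint is excluded from the region of at least one of its two neighbours. The probability that every particle is found in its own region is therefore at most $\exp[-(N-1)J_1(t)^2]$, which tends to zero. Yet $\eps$ and $h$ also tend to zero. A flash at a shared site is identified by noticing which neighbouring particle is accounted for elsewhere. The identity of a part can thus be fixed by the whole pattern of flashes.

Nor does near-actuality of every pair ensure near-actuality of the whole. When $\theta$ is large, every $\eps_{ij}$ tends to zero while $\eps$ is close to one. The pair law locates the boundary: what matters is the sum of the pair errors.

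\subsection{Dependence on the persistence model}

Theorem~\ref{thm:interact} requires a qualification of the account. In part (c), the persistence model predicts the flashes perfectly although reidentification almost surely fails. In part (b), reidentification almost surely succeeds within that model, although its predictions are almost entirely wrong.

Moreover, the interaction in (b) vanishes on all states of the given statistics, and in (c) one may replace $\Sigma_{ab}$ by $\pm1$ on those states. Deleting the interaction in (b), or making this replacement in (c), leaves the dynamics of the identical particles unchanged and gives $\eps=h=0$. A degree of identity built from transition amplitudes is therefore not fixed by that dynamics alone. It also depends on how the dynamics is extended to labelled particles, a choice that needs separate grounds, such as a classical model of the forces.

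\section{Concluding remarks}
\label{sec:conclusion}

The isolation condition says that perfectly reidentifiable particles obey the persistence model. For free particles we have replaced it with a quantitative equivalence, whose constants do not depend on the number of particles or on their states. For general interactions we have found the optimal order of the one bound that remains, and shown that there is no converse.

Three questions are left open.

First, does~\eqref{eq:equiv} hold for all free systems, perhaps with other constants, and with no smallness condition? We have not proved this. In particular, our unconditional converse uses $h^*$ and not~$h$. Long cycles are known to govern the failure of recovery in some matching problems~\cite{Ding2021}, so a proof may have to go beyond pairs. We have also made no attempt to optimize $c$ and $C$, and the values our proof gives are far from practical.

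Second, the interactions in Theorem~\ref{thm:interact} contain exchange operators. Does some equivalence hold for ordinary potentials, such as the Coulomb repulsion of the electrons in helium?

Third, we have considered a single interval between detections. How do the two measures accumulate along a track made of many imprecise detections?

\appendix

\section{Proof of the pair law}
\label{app:pair}

We write $\err$ for any real quantity whose modulus is at most $C\tau e^{C\beta}$, with $C$ universal. We may assume that $\tau$ is below any fixed positive constant, since otherwise Theorem~\ref{thm:pair} holds on enlarging~$C$. Write $[N]=\{1,\dots,N\}$.

\subsection{Reduction to independent flashes}

Let $\E$ denote expectation with the $x_i$ drawn independently from the densities~$p_i$. For every symmetric function $g$, we have $\int Pg=\E g$. Define, almost surely,
\[
M_{ij}=\frac{\phi_j(x_i)}{\phi_i(x_i)},
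\qquad
Z_\pi=\chi(\pi)\frac{\alpha_\pi}{\alpha_{\rm id}}=\chi(\pi)\prod_iM_{\pi(i)\,i}.
\]
Then $Z_\pi$ is multiplicative over disjoint cycles. For a non-zero vector $z$, put
\[
f_0(z)=\frac{\|z\|_\infty^2}{\|z\|_2^2},
\qquad
f_1(z)=\frac{|\sum_k z_k|}{\|z\|_2},
\qquad
f_2(z)=f_1(z)^2 .
\]
These functions are unchanged by rescaling $z$ or appending zeros, and are multiplicative under tensor products. Applied to the vector $(\chi(\pi)\alpha_\pi)_\pi$, they give symmetric functions of~$x$. Since $Q$ vanishes wherever $P$ does,
\begin{equation}\label{eq:three}
\E f_0(Z)=1-\eps,\qquad\E f_1(Z)=1-h,\qquad\E f_2(Z)=1 .
\end{equation}
Let $f$ be any one of the three. For a pair $e=\{i,j\}$, define
\[
\xi_e=Z_{(ij)},\qquad u_e=\min(1,|\xi_e|),\qquad s_e=f(1,\xi_e)-1 .
\]
In each case $|s_e|\le2u_e$. For $f_0$ this is immediate. For $f_2$ it follows from $s_e=2\re\xi_e/(1+|\xi_e|^2)$, and for $f_1$ from $|\sqrt y-1|\le|y-1|$. By the two-particle case of~\eqref{eq:three}, the sum $m=\sum_e\E s_e$ equals $-\eta$, $-\zeta$ or $0$, respectively. We must show that $\E f(Z)=e^m+\err$.

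\subsection{Encounters of three or more particles}

For distinct $i,j,k$, we have $\E|M_{ij}|\le B_{ij}$ and $\E|M_{ij}M_{ik}|\le B_{jk}$. Different rows of $M$ are independent. Hence, for any cycle $\gamma$,
\begin{equation}\label{eq:moments}
\E u_{ij}\le B_{ij}^2,
\qquad
\E[u_{ij}u_{ik}]\le B_{ij}B_{jk}B_{ki},
\qquad
\E|Z_\gamma|\le\prod_{i\in\gamma}B_{i\gamma(i)} .
\end{equation}
By a \emph{term} we mean either a product $u_eu_{e'}$ for an unordered couple of distinct intersecting pairs, or $|Z_\gamma|$ for a cycle of length at least three. The \emph{support} of a term is the set of indices involved. By~\eqref{eq:moments}, the terms with support of size $k\ge3$ have total expectation at most
\begin{equation}\label{eq:trace}
\tr B^k\le\tau^{k/3}.
\end{equation}
For $k=3$, the two kinds of term contribute at most $\frac12\tr B^3$ and $\frac13\tr B^3$.

Let $Y$ be the sum of all terms, $Y(S)$ the sum of those supported in~$S$, and $Y_i$ the sum of those whose support contains~$i$. Put $d_i=\sum_{j\ne i}u_{ij}$. Since $u_e\le1$, we have $d_i^2\le d_i+2Y_i$. It follows that
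\begin{equation}\label{eq:degree}
d_i\min(1,Y_i)\le2Y_i .
\end{equation}
This is clear if $d_i\le2$, and otherwise $d_i\le d_i^2-d_i\le2Y_i$.

Call a set $K$ of pairs \emph{admissible} if $\sum_{e\in K,\,e\ni i}u_e\le2$ for every~$i$. Let $U_S$ be the largest value of $\sum_{e\in K}u_e$ over admissible sets of pairs within~$S$. Put $G_S=\exp(3U_S)$, $U=U_{[N]}$ and $G=G_{[N]}$. Then $U_S$ increases with $S$, and for $k\in S$,
\begin{equation}\label{eq:remove}
U_S\le U_{S\setminus k}+\min\Big(2,\sum_{j\in S\setminus k}u_{jk}\Big).
\end{equation}
If $Y(S)\le\frac12$, each degree $d$ computed within $S$ obeys $d^2\le d+1$, so $d<2$. All the pairs in $S$ then form an admissible set. Thus
\begin{equation}\label{eq:good}
Y(S)\le\tfrac12\quad\Longrightarrow\quad\sum_{e\subset S}u_e\le U .
\end{equation}

We next bound the moments of~$G$. Use~\eqref{eq:remove} twice, with $\exp(3\min(2,d))\le1+e^6d$, to get
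\[
G_S\le G_{S\setminus k}+e^{12}\sum_{j\in S\setminus k}u_{jk}\,G_{S\setminus\{j,k\}} .
\]
The two factors in each summand are independent. Hence $\E G_S\le(1+e^{12}\sum_{j\in S}B_{jk}^2)\,\E G_{S\setminus k}$, and by induction $\E G\le\exp(e^{12}\beta)$. Also $G\le e^{6|J|}G_{[N]\setminus J}$ for every set~$J$. So, if $g\ge0$ depends only on the $x_j$ with $j\in J$,
\begin{equation}\label{eq:local}
\E[gG]\le e^{6|J|}\exp(e^{12}\beta)\,\E g .
\end{equation}
Applying this to each term and using~\eqref{eq:trace} gives, for small~$\tau$,
\begin{equation}\label{eq:master}
\E[GY]\le\E\Big[G\sum_iY_i\Big]\le\exp(e^{12}\beta)\sum_{k\ge3}k\,e^{6k}\tau^{k/3}=\err .
\end{equation}

\subsection{Comparison with a product over pairs}

We claim that
\begin{equation}\label{eq:compare}
Y\le\tfrac12\quad\Longrightarrow\quad\Big|f(Z)-\prod_e(1+s_e)\Big|\le18\,YG .
\end{equation}
Let $Z'=\bigotimes_e(1,\xi_e)$. Its entries are $Z'_K=\prod_{e\in K}\xi_e$, indexed by all sets $K$ of pairs, and $f(Z')=\prod_e(1+s_e)$. Identify each set of disjoint pairs with the corresponding involution. Then $Z$ and $Z'$ agree on these indices. Pad both vectors with zeros so that they have the same index set.

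Put $\Lambda=\prod_e\max(1,|\xi_e|)$. Since $Y<1$, the pairs with $|\xi_e|>1$ are disjoint, so $\Lambda$ is the modulus of an entry common to $Z$ and~$Z'$. Furthermore $|Z'_K|\le\Lambda\prod_{e\in K}u_e$, so~\eqref{eq:good} gives $\|Z'\|_1\le\Lambda e^U$. The entries that are not common are bounded as follows.
\begin{enumerate}
\item Each remaining set $K$ contains two intersecting pairs. These entries of $Z'$ have total modulus at most $Y\Lambda e^U$.
\item Each remaining permutation is the product of an involution and a non-empty set of cycles of length at least three. These entries of $Z$ have total modulus at most $(e^Y-1)\|Z'\|_1\le2Y\Lambda e^U$.
\end{enumerate}
Therefore $z=Z/\Lambda$ and $z'=Z'/\Lambda$ satisfy
\[
\|z\|_2,\ \|z'\|_2\ge1,\qquad\|z'\|_1\le e^U,\qquad\|z\|_1\le2e^U,\qquad\|z-z'\|_1\le3Ye^U .
\]
The functions $|\sum_kz_k|$, $\|z\|_\infty$ and $\|z\|_2$ are 1-Lipschitz in the $\ell^1$ norm. So each of the ratios $f_1$ and $\sqrt{f_0}$ changes by at most $(1+e^U)\|z-z'\|_1\le6Ye^{2U}$. The sum of its values at $z$ and $z'$ is at most $3e^U$, so its square changes by at most $18Ye^{3U}$. This proves~\eqref{eq:compare}.

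\subsection{Expectation of the product}

We adapt the local decoupling argument of Chen--Stein Poisson approximation~\cite{Chen1975}. Let $\vartheta(y)=\max(0,1-2y)$. For $0\le t\le1$, define
\[
F_S=\vartheta\big(Y(S)\big)\prod_{e\subset S}(1+ts_e),
\qquad F=F_{[N]},\qquad A(t)=\E F .
\]
For $e=\{i,j\}$, let $F^e$ be $F$ with the factor $1+ts_e$ omitted, and let $F_e=F_{[N]\setminus e}$. Then $F_e$ is independent of~$s_e$, and $A'(t)=\sum_e\E[s_eF^e]$. Hence
\begin{equation}\label{eq:ode}
A'(t)-mA(t)=\sum_e\E\big[s_e(F^e-F_e)\big]-\sum_e\E[s_e]\,\E[F-F_e].
\end{equation}

To compare $F_e$ with $F^e$ or $F$, first change the cutoff and then insert the missing factors. The cutoff changes by at most $2\min(1,Y_i)+2\min(1,Y_j)$, and changes only if $Y([N]\setminus e)<\frac12$. The insertion matters only if $Y<\frac12$. In each case~\eqref{eq:good} bounds the relevant product $\prod(1+|s_{e'}|)$ by $e^{2U}\le G$. Writing $e'\sim e$ for pairs that share exactly one index, we obtain
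\begin{align*}
|F^e-F_e|&\le2G\Big[\min(1,Y_i)+\min(1,Y_j)+\sum_{e'\sim e}u_{e'}\Big],\\
|F-F_e|&\le2G\,[\,Y_i+Y_j+d_i+d_j\,].
\end{align*}
By~\eqref{eq:degree} and~\eqref{eq:master}, the first sum in~\eqref{eq:ode} has modulus at most
\[
4\,\E\Big[G\Big(\sum_id_i\min(1,Y_i)+2Y\Big)\Big]\le16\,\E\Big[G\sum_iY_i\Big]=\err .
\]
For the second sum, put $b_i=\sum_jB_{ij}^2$. Then $b_i\le\|B\|^2\le1$ and $\sum_ib_i^2\le\tr B^4\le\tau$. Also $|\E s_{ij}|\le2B_{ij}^2$, and~\eqref{eq:local} gives $\E[Gd_i]\le Ce^{C\beta}b_i$. The second sum therefore has modulus at most
\[
4\sum_ib_i\,\E\big[G(Y_i+d_i)\big]=\err .
\]
Thus $A'(t)=mA(t)+\err$, uniformly in~$t$. The initial value is $A(0)=\E\vartheta(Y)=1+\err$, since $0\le1-\vartheta(Y)\le2Y$. As $m\le0$, integration gives $A(1)=e^m+\err$. Combining this with~\eqref{eq:compare} and~\eqref{eq:master}, we find
\begin{equation}\label{eq:cut}
\E\big[\vartheta(Y)f(Z)\big]=e^m+\err .
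\end{equation}

\subsection{Removal of the cutoff}

It remains to control the rare configurations removed by $\vartheta$, on which $f_1$ may be as large as $\sqrt{N!}$. The normalization of $Q$ does this. For $f=f_2$, we have $m=0$ and $\E f_2(Z)=1$, so~\eqref{eq:cut} gives
\[
\E\big[(1-\vartheta(Y))f_2(Z)\big]=\err .
\]
We also know that $\E[1-\vartheta(Y)]=\err$. Since $f_0\le1$ and $f_1\le(1+f_2)/2$, the cutoff can be removed from~\eqref{eq:cut} for $f_0$ and $f_1$ at the cost of another~$\err$. By~\eqref{eq:three}, this proves Theorem~\ref{thm:pair}.\hfill$\square$

\section{Amplification by a two-body interaction}
\label{app:amplify}

We prove Theorem~\ref{thm:interact}(b). Put $n=N!$, and let $\sigma=1$ for bosons and $\sigma=-1$ for fermions. Call a state \emph{physical} if every exchange $\Sigma_{ab}$ acts on it as~$\sigma$.

Take $N$ lower sites, which are the sources, and one upper site above each. Let $X_a$ move particle $a$ between a lower site and the site above it, and let $\Pi_a$ project particle $a$ onto the lower sites. Evolve for time $t=\pi/2$ under
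\[
H=V+\kappa W,\qquad V=\sum_aX_a,\qquad W=\sum_{a<b}(1-\sigma\Sigma_{ab})\Pi_a\Pi_b .
\]
The operator $W$ vanishes on physical states, and $V$ maps physical states to physical states.

We use the strong-coupling Zeno limit~\cite{Facchi2002}. For Hermitian matrices $V$ and $W$, where $W$ has spectral projections $E_w$,
\[
e^{i\kappa tW}e^{-it(V+\kappa W)}\to e^{-itV_0}\quad(\kappa\to\infty),
\qquad V_0=\sum_wE_wVE_w .
\]
By simultaneous approximation of the finitely many eigenphases, we can let $\kappa\to\infty$ along a sequence for which $e^{i\kappa tW}\to1$. Along it, $e^{-itH}\to e^{-itV_0}$.

Let $\psi_0$ be the initial labelled state, and let $\mathcal L$ be the span of its $n$ permuted copies. The physical states in $\mathcal L$ are the multiples of one unit vector $\Psi$, which we choose with $\langle\Psi,\psi_0\rangle=n^{-1/2}$. On physical states $V_0=V$. Hence $\Psi$ evolves into $(-i)^N\Psi'$, where $\Psi'=X_1\cdots X_N\Psi$.

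We claim that $V_0$ annihilates $\mathcal L\cap\Psi^\perp$. On $\mathcal L$, the operator $W$ acts as $T=\sum_{a<b}(1-\sigma\Sigma_{ab})$, which commutes with all permutations. Let $T_a$ be the same sum without the pairs containing~$a$. For $\varphi\in\mathcal L$, we have $WX_a\varphi=X_aT_a\varphi$. The operator $T-T_a=\sum_{b\ne a}(1-\sigma\Sigma_{ab})$ is positive semidefinite. Its kernel in $\mathcal L$ is spanned by $\Psi$, because the transpositions containing $a$ generate all permutations.

Now let $\varphi\in\mathcal L\cap\Psi^\perp$ satisfy $T\varphi=w\varphi$. Since $T$ and $T_a$ commute, $\varphi$ is a sum of eigenvectors of $T_a$ with eigenvalues strictly below~$w$. Hence $E_wX_a\varphi=0$ for every $a$, and $V_0\varphi=0$. Such vectors span $\mathcal L\cap\Psi^\perp$, which proves the claim.

The final labelled state therefore converges to
\[
\psi_0-n^{-1/2}\Psi+(-i)^Nn^{-1/2}\Psi' .
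\]
With all flashes on the lower sites, one linking has amplitude $1-1/n$, and the others have modulus~$1/n$. With all flashes on the upper sites, every linking has modulus~$1/n$. So $P$ gives the upper pattern probability $1/n$, whereas $Q$ gives it probability one. Consequently
\[
\eps\to1-\Big(1-\frac1n\Big)^2-\frac1{n^2}=\frac2n-\frac2{n^2},
\qquad
h\to1-\frac1{\sqrt n}.
\]
A sufficiently large $\kappa$ in the sequence gives the stated inequalities.\hfill$\square$

\end{document}
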